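# Lions' maximal regularity problem at the critical Sobolev exponent: a counterexample and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arendt, Dier and Fackler asked whether $H^{1/2}$ regularity in time of a non-autonomous form implies maximal $L^2$-regularity. We show that it does not, even for the heat equation with a continuous real scalar coefficient and a smooth right-hand side. We then determine exactly how much more regularity is needed. For a nondecreasing slowly varying function $\varphi$, all forms of class $H^{1/2,\varphi}$ have maximal regularity if and only if
$$\int_1^Y\frac{dy}{y\,\varphi(y)^2}=O\big((\log\log Y)^2\big).$$
Sufficiency requires neither symmetry nor the Kato square root property. For symmetric forms we also settle the critical Besov spaces $B^{1/p}_{p,q}$ with $1<p\le2$: they guarantee maximal regularity exactly when $q=1$.

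## 1. Introduction

Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of separable complex Hilbert spaces, and put $\mathcal L=\mathcal L(V,V')$. A *form* on an interval $I$ is a measurable map $\mathcal A:I\to\mathcal L$ such that, for some $\alpha,M>0$,
$$\|\mathcal A(t)\|\le M,\qquad \operatorname{Re}\langle\mathcal A(t)v,v\rangle\ge\alpha\|v\|_V^2 .\tag{1.1}$$
It is *symmetric* if $\langle\mathcal A(t)v,v\rangle$ is always real. By Lions' theorem [15], for $f\in L^2(0,1;V')$ the problem
$$u'+\mathcal A(t)u=f,\qquad u(0)=0\tag{1.2}$$
has a unique solution $u\in L^2(0,1;V)\cap H^1(0,1;V')$. The form has *maximal regularity* if $u'\in L^2(0,1;H)$ whenever $f\in L^2(0,1;H)$. Lions asked in 1961 which regularity in time guarantees this.

The model case, on a bounded open set $\Omega\subset\mathbb R^d$, is
$$\partial_tu-\operatorname{div}(a(t,x)\nabla u)=f,\qquad u|_{\partial\Omega}=0,\qquad u(0)=0,\tag{1.3}$$
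with $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$. Here $\|\mathcal A(t)-\mathcal A(s)\|\le\|a(t)-a(s)\|_\infty$.

### 1.1. Previous results

Maximal regularity is known for:

- forms of class $C^{1/2+\epsilon}$ (Ouhabaz–Spina [18]), or satisfying a Dini condition of order $1/2$ (Haak–Ouhabaz [10]);
- forms of class $H^{1/2+\epsilon}$ (Dier–Zacher [6]);
- symmetric forms of bounded variation (Dier [5]);
- divergence-form operators whose coefficients have half a time derivative in BMO, uniformly in $x$ (Auscher–Egert [3]; see [21] for abstract commutator conditions).

It can fail for symmetric forms of class $C^{1/2}$ (Fackler [8]) and of class $B^{1/2}_{p,q}$ with $q>2$ ([9], [2]). Bechtel, Mooney and Veraar [4] gave the first counterexamples in divergence form. Niebel [17] recently obtained one for (1.3) with real scalar $a\in C^{1/2}([0,1];L^\infty)$ and $f\in C([0,1];L^2)$.

Arendt, Dier and Fackler singled out $H^{1/2}$ as the critical case.

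> **Problem** [2, Problem 10.2]. Does $\mathcal A\in H^{1/2}(0,1;\mathcal L)$ imply maximal regularity if the form (1) is symmetric, (2) has the uniform Kato square root property, or (3) is arbitrary?

They also list the critical Besov spaces $B^{1/p}_{p,q}$ with $p<2$ among the open cases.

The best result on this problem is due to Achache and Ouhabaz [1, Theorem 2.2]. They prove maximal regularity for piecewise $H^{1/2}$ forms with the uniform Kato property under an additional hypothesis: for every $\epsilon>0$ there is a finite partition into intervals $J$ with
$$\sup_{t\in J}\int_J\frac{\|\mathcal A(t)-\mathcal A(s)\|^2}{|t-s|}\,ds<\epsilon.\tag{1.4}$$
In particular, the Hölder counterexamples of [8] and [17] cannot belong to $H^{1/2}$. To my knowledge, the problem as posed, without (1.4), has remained open.

### 1.2. New results

The starting point is an idea of Los, Mikhailets and Murach [16]: a limiting Sobolev exponent can be resolved by adding a slowly varying function $\varphi$ as a supplementary smoothness index. They show that $\int_1^\infty dy/(y\varphi^2)<\infty$ is the exact condition for continuity of derivatives of solutions to parabolic problems with smooth coefficients. We apply this refinement to the coefficients instead of the data. The answer turns out to be governed by the rate at which the same integral diverges.

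A *weight* is a nondecreasing function $\varphi:[1,\infty)\to(0,\infty)$ that varies slowly at infinity. Put
$$\Phi(Y)=\int_1^Y\frac{dy}{y\,\varphi(y)^2}.$$
For a Banach space $X$, let $H^{1/2,\varphi}(I;X)$ consist of those $F\in L^2(I;X)$ for which
$$[F]_\varphi^2=\iint_{s,t\in I,\ |t-s|<1}\varphi\Big(\frac1{|t-s|}\Big)^2\,\frac{\|F(t)-F(s)\|^2}{|t-s|^2}\,ds\,dt<\infty .$$
For $\varphi\equiv1$ this is $H^{1/2}$. For scalar functions it is the space of [16], obtained by interpolation between $L^2$ and $H^1$ with the function parameter $y^{1/2}\varphi(y)$.

The Besov space $B^{1/p}_{p,q}(I;X)$ is defined by the seminorm
$$[F]_{p,q}=\big\|r^{-1/p}\omega_p(F,r)\big\|_{L^q((0,1),dr/r)},\qquad \omega_p(F,r)=\sup_{0<h\le r}\|F(\cdot+h)-F\|_{L^p(I\cap(I-h);X)}.$$

**Theorem A.** *Let $\varphi$ be a weight and let $\Omega\subset\mathbb R^d$, $d\ge1$, be nonempty, bounded and open. The following are equivalent.*

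1. *$\Phi(Y)=O((\log\log Y)^2)$ as $Y\to\infty$.*
2. *On every Gelfand triple, every form $\mathcal A\in H^{1/2,\varphi}(0,1;\mathcal L)$ has maximal regularity.*
3. *For every continuous $a:[0,1]\times\overline\Omega\to[\frac12,2]$ in $H^{1/2,\varphi}(0,1;C(\overline\Omega))$ and every $f\in C_c^\infty((0,1)\times\Omega)$, the solution of (1.3) satisfies $\partial_tu\in L^2((0,1)\times\Omega)$.*

*If (1) fails, there is a counterexample to (3) in which $a$ depends only on $(t,x_1)$, is smooth for $t\ne\frac12$, and has $\|a-1\|_\infty+[a]_\varphi$ as small as we please.*

For $\varphi\equiv1$ we have $\Phi(Y)=\log Y$, so (1) fails. Symmetric forms have the uniform Kato property, and we obtain:

**Corollary B.** *All three parts of the Arendt–Dier–Fackler problem have a negative answer. Hypothesis (1.4) cannot be removed from the theorem of Achache and Ouhabaz.*

For weights $\varphi(y)\asymp(\log y)^\mu(\log\log y)^\nu$, condition (1) holds exactly when $\mu>\frac12$, or $\mu=\frac12$ and $\nu\ge-\frac12$. The borderline weight is therefore
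$$\varphi(y)\asymp\sqrt{\frac{\log y}{\log\log y}},$$
and it is itself sufficient. This improves the $H^{1/2+\epsilon}$ theorem of [6] to its optimal form in this scale. The borderline class contains discontinuous forms that violate (1.4) and have unbounded variation, for example those with time dependence $\sin\log\log\log(100/|t-\frac12|)$. The sufficient conditions of [1] and [3] are of a different type, and Theorem A is not claimed to contain them.

**Theorem C.** *(a) Every symmetric form in $B^{1/2}_{2,1}(0,1;\mathcal L)$ has maximal regularity.*

*(b) For $\varphi\equiv1$, the coefficient $a$ in the counterexample of Theorem A can be chosen in $B^{1/p}_{p,q}(0,1;C(\overline\Omega))$ for all $1<p<\infty$ and $1<q\le\infty$ simultaneously.*

For $1<p\le2$ one has $B^{1/p}_{p,1}\subset B^{1/2}_{2,1}$ [20]. For these $p$, the class $B^{1/p}_{p,q}$ therefore guarantees maximal regularity of symmetric forms if and only if $q=1$. Also, $W^{1/p,p}$ is insufficient for every $1<p<\infty$, whereas $W^{1,1}$ suffices for symmetric forms by [5].

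### 1.3. Method

A coefficient of unit $H^{1/2,\varphi}$ norm can accumulate variation of order $\Phi(Y)^{1/2}$ between the time scales $1$ and $1/Y$. Each unit of variation can multiply $\|u\|_V$ by a fixed factor. Maximal regularity fails when this amplification outgrows $\varphi(Y)$. In the relevant range $\varphi(Y)$ is about a power of $\log Y$, which explains condition (1).

Section 3 bounds the amplification from above. It combines three classical devices: freezing of coefficients on dyadic scales, as in the theory of Dini mean oscillation [7]; time-dependent equivalent norms [14]; and a holomorphic family of forms [13]. Section 4 deduces maximal regularity using Kaplan's hidden coercivity [12] and a commutator argument in the spirit of [3, 6]. Section 5 produces the amplification with Riesz products [11]. Its last step is a single oscillation at the parabolic scale, similar to the modes in [17].

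## 2. Preliminaries

Replacing $\varphi$ by a comparable weight does not affect the statements. After averaging $\varphi(sy)$ against a smooth bump in $s\in(1,2)$ and normalising, we may assume that $\varphi$ is smooth and $\varphi(1)=1$. Monotonicity and slow variation give
$$\varphi(\lambda y)\le C\lambda^{1/4}\varphi(y)\qquad(\lambda,y\ge1).\tag{2.1}$$

We use three standard facts from Lions' theory [15, 6].

**(L1)** For a form on $\mathbb R$, the operator $\partial_t+\mathcal A$ is an isomorphism from $\mathcal W=L^2(\mathbb R;V)\cap H^1(\mathbb R;V')\subset C(\mathbb R;H)$ onto $L^2(\mathbb R;V')$. The solution satisfies $\|u\|_{L^2(V)}\le\alpha^{-1}\|f\|_{L^2(V')}$. If $f=0$ for $t<0$, then $u=0$ for $t\le0$.

**(L2)** Suppose $w'+\mathcal Aw=g+F$ on a bounded interval $J$, and $w$ vanishes at the left endpoint. Testing with $w$ gives
$$\|w\|_{L^2(J;V)}\le C\big(\|g\|_{L^2(J;V')}+|J|^{1/2}\|F\|_{L^2(J;H)}\big).$$

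**(L3)** Let $\mathcal B$ be a constant symmetric form, and let $v'+\mathcal Bv=f\in L^2(H)$ with $v(s)\in V$. Then $v$ is continuous in $V$, and testing with $v'$ gives
$$\langle\mathcal Bv(t),v(t)\rangle\le\langle\mathcal Bv(s),v(s)\rangle+\int_s^t\|f\|_H^2\qquad(t\ge s).$$

For a form on $\mathbb R$ and $0<r\le1$, define
$$\varepsilon(r)=\frac1r\Big(\iint_{|t-s|<r}\|\mathcal A(t)-\mathcal A(s)\|^2\,ds\,dt\Big)^{1/2},\qquad \Theta(r)=\int_r^1\varepsilon(s)\,\frac{ds}s .$$
Since $r\varepsilon(r)$ is nondecreasing,
$$\varepsilon(r)\le\frac2{\log2}\int_r^{2r}\varepsilon(s)\,\frac{ds}s\qquad(r\le\tfrac12).\tag{2.2}$$

**Lemma 2.1.** *A form on $(0,1)$ extends to a form on $\mathbb R$ with the same $\alpha,M$, symmetric if the original is, such that*
$$\int_0^1\varphi(1/r)^2\varepsilon(r)^2\,\frac{dr}r\le C\big(1+[\mathcal A]_\varphi^2\big),\qquad \int_0^1\varepsilon(r)\,\frac{dr}r\le C\big(1+[\mathcal A]_{2,1}\big).$$
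*The seminorms on the right are taken over $(0,1)$.*

*Proof.* Reflect $\mathcal A$ evenly to $(-1,2)$. Then replace it by $\xi\mathcal A+(1-\xi)\alpha\mathcal R$, where $\mathcal R:V\to V'$ is the Riesz map and $\xi\in C_c^\infty((-\frac12,\frac32);[0,1])$ equals $1$ on $[0,1]$. Folding $(-1,2)$ onto $[0,1]$ does not increase distances, so
$$\varepsilon(r)^2\le Cr+\frac C{r^2}\iint_{s,t\in(0,1),\ |t-s|<r}\|\mathcal A(t)-\mathcal A(s)\|^2\,ds\,dt .$$
The first assertion follows from Fubini's theorem, (2.1), and the bound $\int_h^1\varphi(1/r)^2r^{-3}dr\le\varphi(1/h)^2h^{-2}$. The second follows because the double integral is at most $2r\,\omega_2(\mathcal A,r)^2$. ∎

## 3. Growth of time averages

In this section constants depend only on $\alpha$, $M$ and the norm of the embedding $V\hookrightarrow H$.

**Lemma 3.1.** *For $\mathcal B\in\mathcal L$ satisfying (1.1), put $|x|_{\mathcal B}=\sup_{s\ge0}\|e^{-s\mathcal B}x\|_V$. For any two such operators $\mathcal B,\mathcal B_1$,*
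$$\|x\|_V\le|x|_{\mathcal B}\le C\|x\|_V,\qquad |e^{-s\mathcal B}x|_{\mathcal B}\le|x|_{\mathcal B},\qquad |x|_{\mathcal B_1}\le(1+C\|\mathcal B_1-\mathcal B\|)\,|x|_{\mathcal B}.$$

*Proof.* Fix $\vartheta$ with $\frac\pi2<\vartheta<\pi-\arccos(\alpha/M)$. By the Lax–Milgram lemma, $\|(\lambda+\mathcal B)^{-1}\|_{V'\to V}\le C$ for $|\arg\lambda|\le\vartheta$. The identity $\lambda(\lambda+\mathcal B)^{-1}x=x-(\lambda+\mathcal B)^{-1}\mathcal Bx$ and the resolvent identity then give
$$\|(\lambda+\mathcal B)^{-1}\|_{V\to V}\le\frac C{|\lambda|},\qquad \|(\lambda+\mathcal B_1)^{-1}-(\lambda+\mathcal B)^{-1}\|_{V\to V}\le\frac{C\|\mathcal B_1-\mathcal B\|}{|\lambda|}.$$
Integrate against $e^{s\lambda}$ over the boundary of $\{|\arg\lambda|<\vartheta,\ |\lambda|>1/s\}$. This yields, uniformly in $s>0$,
$$\|e^{-s\mathcal B}\|_{V\to V}\le C,\qquad \|e^{-s\mathcal B_1}-e^{-s\mathcal B}\|_{V\to V}\le C\|\mathcal B_1-\mathcal B\|.$$
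The assertions follow from these bounds and the semigroup law. ∎

Let $\mathcal A$ be a form on $\mathbb R$ with $\varepsilon(1)<\infty$. Let $f\in L^2(\mathbb R;H)$, with norm $\|f\|$, and let $u\in\mathcal W$ solve $u'+\mathcal Au=f$. Put
$$\mathcal G(r)=\sup_{t\in\mathbb R}\Big(\frac1r\int_{t-r}^t\|u(s)\|_V^2\,ds\Big)^{1/2}.$$

**Proposition 3.2.** *There is $\gamma\in[0,\frac12)$, depending only on $\alpha/M$, such that*
$$\mathcal G(r)\le C\,\big(\log(e/r)\big)^{\gamma}\,e^{C\Theta(r)}\,\|f\|\qquad(0<r\le1).\tag{3.1}$$
*For symmetric forms one can take $\gamma=0$.*

The strict inequality $\gamma<\frac12$ is what allows us to reach the borderline weight.

*Proof.* By translation it suffices to estimate the average over $(-r,0)$. By (L1) we may assume $r\le\frac12$. Choose $n\ge0$ with $2^{-n-2}<r\le2^{-n-1}$.

Put $I_j=(-2^{-j},0)$ and $S_j=(-2^{-j},-2^{-j-1})$. Let $\mathcal A_j$ be the mean of $\mathcal A$ over $I_j$, which again satisfies (1.1). Set
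$$\beta_j=\Big(2^j\int_{I_j}\|\mathcal A(t)-\mathcal A_j\|^2dt\Big)^{1/2},\qquad f_j=\|f\|_{L^2(S_j\cup S_{j+1};H)} .$$
Jensen's inequality gives $\beta_j\le\min(2M,\varepsilon(2^{-j}))$. Using (2.2), we have
$$\|\mathcal A_{j+1}-\mathcal A_j\|\le2\beta_j,\qquad \sum_{j=0}^n\beta_j\le C+C\Theta(r),\qquad \sum_jf_j^2\le2\|f\|^2.\tag{3.2}$$
We shall choose times $t_j\in S_j$ with $x_j:=u(t_j)\in V$. By (L1), we can choose $t_0$ with $\|x_0\|_V\le C\|f\|$.

**Step 1: arbitrary forms satisfy (3.1) with exponent $\frac12$.** Write $|\cdot|_j=|\cdot|_{\mathcal A_j}$. Given $t_j$, put $v(t)=e^{-(t-t_j)\mathcal A_j}x_j$ and $w=u-v$. Then
$$w'+\mathcal Aw=(\mathcal A_j-\mathcal A)v+f,\qquad w(t_j)=0 .$$
Apply (L2) on $(t_j,-2^{-j-2})$, which contains $S_{j+1}$. Since $\|v(t)\|_V\le|x_j|_j$, we get
$$\|w\|_{L^2(S_{j+1};V)}\le C2^{-j/2}\big(\beta_j|x_j|_j+f_j\big).$$
As $|S_{j+1}|=2^{-j-2}$, there is $t_{j+1}\in S_{j+1}$ with $\|w(t_{j+1})\|_V\le C(\beta_j|x_j|_j+f_j)$. Lemma 3.1 and (3.2) give
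$$|x_{j+1}|_{j+1}\le(1+C\beta_j)|x_j|_j+Cf_j .$$
Iterating and applying the Cauchy–Schwarz inequality to $\sum_{j<n}f_j$, we obtain
$$\|x_n\|_V\le C\sqrt{n+1}\;e^{C\Theta(r)}\|f\|.$$
Finally, the same comparison on the whole interval $(t_n,0)\supset(-r,0)$ gives
$$r^{-1/2}\|u\|_{L^2(-r,0;V)}\le C\big(\|x_n\|_V+\|f\|\big).\tag{3.3}$$
This proves (3.1) with exponent $\frac12$.

**Step 2: symmetric forms satisfy (3.1) with exponent $0$.** Now write $|x|_j^2=\langle\mathcal A_jx,x\rangle$. By (3.2), $|x|_{j+1}\le(1+C\beta_j)|x|_j$. Given $t_j$, let $v$ solve $v'+\mathcal A_jv=f$ with $v(t_j)=x_j$. By (L3),
$$|v(t)|_j^2\le|x_j|_j^2+f_j^2\qquad(t_j\le t\le-2^{-j-2}).$$
The difference $w=u-v$ solves $w'+\mathcal Aw=(\mathcal A_j-\mathcal A)v$ with $w(t_j)=0$. As in Step 1, there is $t_{j+1}\in S_{j+1}$ with
$$\|w(t_{j+1})\|_V\le C\beta_j\big(|x_j|_j^2+f_j^2\big)^{1/2}.$$
Hence
$$|x_{j+1}|_{j+1}^2\le(1+C\beta_j)\big(|x_j|_j^2+f_j^2\big).$$
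Iteration gives $\|x_n\|_V\le Ce^{C\Theta(r)}\|f\|$, and (3.3) completes this case.

**Step 3: interpolation between the two cases.** Write $\mathcal A=\mathcal S+i\mathcal K$, where $\mathcal S=\frac12(\mathcal A+\mathcal A^*)$ and $\mathcal K=\frac1{2i}(\mathcal A-\mathcal A^*)$. Consider $\mathcal A^z=\mathcal S+z\mathcal K$ for $z$ in the rectangle
$$\mathcal Q=\{z:\ |\operatorname{Re}z|\le\alpha/(2M),\ \ 0\le\operatorname{Im}z\le2\}.$$
Each $\mathcal A^z$ is a form with constants $\alpha/2$ and $4M$, and its function $\varepsilon$ is at most four times that of $\mathcal A$. It is symmetric for real $z$, and it equals $\mathcal A$ for $z=i$.

By (L1), $u_z=(\partial_t+\mathcal A^z)^{-1}f$ is a holomorphic $\mathcal W$-valued function near $\mathcal Q$. Put
$$\Gamma(z)=r^{-1/2}\|u_z\|_{L^2(-r,0;V)},\qquad K=Ce^{C\Theta(r)}\|f\|.$$
Then $\log\Gamma$ is subharmonic. Step 1 gives $\Gamma\le K(\log(e/r))^{1/2}$ on $\mathcal Q$, and Step 2 gives $\Gamma\le K$ on its bottom edge.

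Let $h\in(0,1)$ be the harmonic measure of the bottom edge at the interior point $i$. The two-constants theorem [19] gives $\Gamma(i)\le K(\log(e/r))^{(1-h)/2}$. This is (3.1) with $\gamma=(1-h)/2$. ∎

## 4. The positive results

**Proposition 4.1.** *In the setting of Proposition 3.2,*
$$\|u\|_{H^1(\mathbb R;H)}^2+\|u\|_{H^{1/2}(\mathbb R;V)}^2\le C\|f\|^2+C\int_0^1\mathcal G(r)^2\varepsilon(r)^2\,\frac{dr}r .$$

*Proof.* We first recall Kaplan's estimate. Suppose $w\in\mathcal W$ and $w'+\mathcal Aw=F+g$. Put
$$X_1=\||\partial_t|^{1/2}w\|_{L^2(H)},\qquad X_2=\|w\|_{L^2(V)},\qquad Z=\||\partial_t|^{-1/2}F\|_{L^2(H)}+\|g\|_{L^2(V')}.$$
The number $X_1$ is finite because $w\in\mathcal W$. Testing the equation with $w$ gives $\alpha X_2^2\le Z(X_1+X_2)$. Testing with the function whose Fourier transform is $i\operatorname{sgn}(\tau)\hat w(\tau)$ gives $X_1^2\le MX_2^2+Z(X_1+X_2)$. Thus
$$X_1+X_2\le CZ.\tag{4.1}$$

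Now let $P_rv(t)=r^{-1}\int_{t-r}^tv$ and $Q_r=1-P_r$. The function $w=Q_ru\in\mathcal W$ satisfies
$$w'+\mathcal Aw=Q_rf+g_r,\qquad g_r(t)=\frac1r\int_{t-r}^t\big(\mathcal A(s)-\mathcal A(t)\big)u(s)\,ds .$$
By the Cauchy–Schwarz inequality,
$$\|g_r\|_{L^2(V')}^2\le r\,\mathcal G(r)^2\varepsilon(r)^2 .$$

The operator $Q_r$ has symbol $\psi(r\tau)$, where $\psi(s)=1-(1-e^{-is})/(is)$. The function $|\psi|$ is even, positive for $s\ne0$, and at most $\min(2,|s|)$. Therefore
$$\int_0^1|\psi(r\tau)|^2\,\frac{dr}{r^2}=|\tau|\int_0^{|\tau|}|\psi(s)|^2\,\frac{ds}{s^2}$$
is at most $C|\tau|$ for all $\tau$, and at least $c|\tau|$ for $|\tau|\ge1$.

Apply (4.1) with $F=Q_rf$ and $g=g_r$, square, and integrate against $dr/r^2$ on $(0,1)$. We obtain
$$\int_{|\tau|\ge1}\big(\tau^2\|\hat u\|_H^2+|\tau|\,\|\hat u\|_V^2\big)\,d\tau\le C\|f\|^2+C\int_0^1\mathcal G(r)^2\varepsilon(r)^2\,\frac{dr}r .$$
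The frequencies $|\tau|\le1$ are controlled by (L1). ∎

In the next two proofs we extend $\mathcal A$ by Lemma 2.1 and $f$ by zero. By (L1), the solution on $\mathbb R$ restricts to the solution of (1.2).

**Proof of Theorem A, (1)⇒(2).** For $0<r<r_0<1$, the Cauchy–Schwarz inequality gives
$$\Theta(r)\le\Theta(r_0)+\Big(\int_0^{r_0}\varphi(1/s)^2\varepsilon(s)^2\,\frac{ds}s\Big)^{1/2}\Phi(1/r)^{1/2}.$$
By Lemma 2.1, the integral tends to $0$ as $r_0\to0$. Condition (1) therefore implies $\Theta(r)=o(\log\log(1/r))$ as $r\to0$. Fix $\gamma'\in(\gamma,\frac12)$. Proposition 3.2 yields
$$\mathcal G(r)\le C_{\mathcal A}\,(\log(e/r))^{\gamma'}\|f\|.$$

Since $\varphi$ is nondecreasing, $\log y\le\varphi(y)^2\Phi(y)$. So (1) also implies $\varphi(y)\ge c(\log y)^{1/2}/\log\log y$ for large $y$. It follows that $\mathcal G(r)\le C'_{\mathcal A}\,\varphi(1/r)\|f\|$ for all $0<r\le1$. By Lemma 2.1 the integral in Proposition 4.1 is finite, and so $u'\in L^2(H)$. ∎

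**Proof of Theorem C(a).** By Lemma 2.1 and (2.2), both $\Theta$ and $\varepsilon$ are bounded, and $\int_0^1\varepsilon^2\,dr/r<\infty$. The symmetric case of Proposition 3.2 shows that $\mathcal G$ is bounded. Proposition 4.1 gives the result. ∎

The implication (2)⇒(3) of Theorem A is immediate. It remains to construct a counterexample to (3) when (1) fails.

## 5. The counterexample

### 5.1. A bound for the seminorms

An *atom of level $j\ge0$ and size $g$* is a function $\mathbb R\to X$ supported in $[-2^{-j},2^{-j}]$ with Lipschitz constant at most $2^jg$.

**Lemma 5.1.** *Let $F=\sum_jF_j$ be a finite sum in which $F_j$ is an atom of level $j$ and size $g_j$. Then, for $1<p<\infty$ and $1\le q\le\infty$,*
$$[F]_\varphi\le C\,\|(\varphi(2^j)g_j)_j\|_{\ell^2},\qquad [F]_{p,q}\le C_p\,\|(g_j)_j\|_{\ell^q},$$
*where $C_p$ is locally bounded in $p$.*

*Proof.* We have $\omega_p(F_j,r)\le Cg_j2^{-j/p}\min(1,2^jr)$. Put $c_p=\min(1/p,1-1/p)$. For $2^{-n-1}\le r\le2^{-n}$ it follows that
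$$r^{-1/p}\omega_p(F,r)\le C\sum_j2^{-c_p|n-j|}g_j .$$
Young's inequality for sequences gives the second estimate.

For the first, note that $[F]_\varphi^2\le2\int_0^1\varphi(1/r)^2\omega_2(F,r)^2r^{-2}dr$. By (2.1), $\varphi(1/r)\le C2^{|n-j|/4}\varphi(2^j)$ for $r$ as above. Since $c_2=\frac12$, Young's inequality applies again. ∎

### 5.2. The building block

We may assume $0\in\Omega$.

**Proposition 5.2.** *Suppose that condition (1) of Theorem A fails. Let $0<T<1$ and $0<\delta\le\frac14$. Let $\chi\in C_c^\infty((-T,T)\times\Omega)$ be real, with $\chi(t,x)=x_1$ near $(0,0)$, and put $f=\partial_t\chi-\Delta\chi$.*

*There is a sequence of smooth real coefficients $a=a(t,x_1)$ on $\mathbb R^2$, with $|a-1|\le2\delta$ and $a=1$ for $|t|\ge T/2$, along which*
$$[a]_\varphi\to0,\qquad \|\partial_tu\|_{L^2((-T,T)\times\Omega)}\to\infty .$$
*Here $u$ solves $\partial_tu-\operatorname{div}(a\nabla u)=f$ with Dirichlet conditions and $u(-T)=0$. Seminorms are taken over $t\in\mathbb R$, with the supremum norm in $x_1$.*

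*If $\varphi\equiv1$, then also $[a]_{p,q}\to0$, uniformly for $p$ in compact subsets of $(1,\infty)$ and $q\ge q_0>1$.*

*Proof.* Constants may depend on $\varphi,\delta,\chi,T,\Omega$, but not on the large parameter $Y$ introduced below.

**Step 1: parameters.** There is a sequence $Y\to\infty$ along which
$$\frac{\Phi(Y)}{(\log\log Y)^2}\to\infty,\qquad \varphi(Y)\le\ell:=\log(eY).\tag{5.1}$$
Indeed, take a sequence $Y'\to\infty$ with the first property. Let $Y$ be the largest $y\in[1,Y']$ with $\varphi(y)\le\log(ey)$. Then
$$\Phi(Y')-\Phi(Y)\le\int_1^\infty\frac{dy}{y\log^2(ey)}=1 .$$
Hence $Y\to\infty$, and (5.1) holds because $Y\le Y'$. All limits below are along this sequence.

Set
$$m=\Big\lceil\frac{6\log\ell}{\log(1+\delta^2/2)}\Big\rceil,\qquad \kappa=\ell^{-2},\qquad \Lambda=\frac{4m+1}{\Phi(Y)},\qquad \rho=e^{-1/(2\Lambda)}.$$
By (5.1), $m\Lambda\to0$. Consequently
$$\kappa(1+\delta^2/2)^{m/2}\ge\ell,\qquad K^m\rho\to0\quad\text{for every fixed }K>0.\tag{5.2}$$
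We take $Y$ so large that $\Lambda\le1$, $\rho\le\frac14$, $\rho^2\le T/2$ and $\kappa\le\delta/2$.

Define a clock by $\sigma(t)=\Lambda\Phi(1/|t|)$ for $1/Y\le|t|\le1$. Extend it by $0$ for $|t|\ge1$ and by $4m+1$ for $|t|\le1/Y$. For $1/Y<|t|<1$,
$$|\sigma'(t)|=\frac{\Lambda}{|t|\,\varphi(1/|t|)^2}\le\frac\Lambda{|t|}.\tag{5.3}$$
Define $1=r_0>r_1>\dots>r_{4m+1}=1/Y$ by $\sigma(r_i)=i$. By (5.3),
$$r_{i+1}\le\rho^2r_i.\tag{5.4}$$
Choose the spatial frequencies
$$N_0=0,\qquad N_k=r_{4k-1}^{-1/2}\quad(1\le k\le m),\qquad N=N_{m+1}=Y^{1/2}.$$
Then $N_1\ge\rho^{-3}$, and $N_{k-1}\le\rho^2N_k$ for $1\le k\le m+1$.

**Step 2: Riesz products.** In Steps 2–5, $x$ is a real variable. Put $R_0=1$ and
$$R_k(x)=\prod_{i=1}^k(1+\delta\cos N_ix)\quad(1\le k\le m),\qquad W_k(x)=\int_0^xR_{k-1}(s)\cos(N_ks)\,ds\quad(1\le k\le m+1).$$
The function $R_k$ is a sum of terms $c_\lambda e^{i\lambda x}$ with $\sum|c_\lambda|\le2^m$ and $|\lambda|\le2N_k$. Hence
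$$|R_k|\le2^m,\qquad |R_k'|\le2^{m+1}N_k.\tag{5.5}$$
All frequencies of $R_{k-1}'(s)\sin(N_ks)$ have modulus at least $N_k/2$. Integrating by parts once, and then integrating term by term, we get
$$\Big|W_k-\frac{R_{k-1}\sin N_kx}{N_k}\Big|\le C2^m\frac{N_{k-1}}{N_k^2},\qquad |W_k|\le\frac{C2^m}{N_k}.\tag{5.6}$$

Next expand $R_m^2\sin^2(Nx)$ into exponentials. The frequencies are $\sum_{k=1}^{m+1}n_kN_k$ with integers $|n_k|\le2$. They have modulus at least $N_1/2$ unless all $n_k$ vanish. The constant term is $\frac12(1+\delta^2/2)^m$, and the moduli of the coefficients sum to at most $4^m$. Thus, for fixed $c_0>0$,
$$\int_{-c_0}^{c_0}R_m^2\sin^2(Nx)\,dx=c_0(1+\delta^2/2)^m+O(4^m\rho).\tag{5.7}$$

**Step 3: the coefficient and an approximate solution.** Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac14]$ and $\eta=1$ on $[\frac34,\infty)$. Fix a nonzero real $\zeta\in C_c^\infty(-1,1)$ with $|\zeta|,|\zeta'|\le1$. For $1\le k\le m$, put
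$$\eta_k(t)=\eta(\sigma(t)-4k+3),\qquad \theta_k(t)=\eta_k(t)-\eta(\sigma(t)-4k).$$
These functions are smooth and even, with values in $[0,1]$. The support of $\theta_k$ lies in $\{r_{4k+1}<|t|<r_{4k-3}\}$.

Define $a=1+b+b_*$, where
$$b(t,x)=\sum_{k=1}^m\Big(\frac1{1+\delta\theta_k(t)\cos N_kx}-1\Big),\qquad b_*(t,x)=\frac{1-\kappa\zeta'(Yt)\cos Nx}{1+\kappa\zeta(Yt)\cos Nx}-1 .$$
These $m+1$ terms have disjoint supports in time. Hence $|a-1|\le2\delta$, and $a=1$ for $|t|\ge r_1$, where $r_1\le\rho^2\le T/2$. Each $\theta_k$ has total variation $4$, so
$$\int_{\mathbb R}\|\partial_ta(t)\|_\infty\,dt\le Cm.\tag{5.8}$$

Define also
$$U(t,x)=x+\delta\sum_{k=1}^m\eta_k(t)W_k(x)+\kappa\zeta(Yt)W_{m+1}(x).$$
Then $U=x$ for $|t|\ge r_1$. By (5.6), $|U-x|\le C2^m\rho$ everywhere.

The design is as follows. As $t\uparrow0$, the $k$-th oscillation of $a$ is switched on slowly compared with its relaxation time $N_k^{-2}$. The gradient $U_x$ then acquires the factor $1+\delta\cos N_kx$. The oscillation is switched off quickly compared with $N_k^{-2}$, so the factor survives.

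**Step 4: the residual.** We claim that $G=U_t-(aU_x)_x$ satisfies
$$\|G\|_{L^2_tL^\infty_x}\le Cm2^m\rho.\tag{5.9}$$
It vanishes for $|t|\ge r_1$. The remaining times fall into $2m+1$ regions of three types.

*(a) The region $r_{4k}\le|t|\le r_{4k-3}$.* Here $\theta_k=\eta_k$ and $U_x=R_{k-1}(1+\delta\eta_k\cos N_kx)$. Hence $aU_x=R_{k-1}$, and
$$G=\delta\eta_k'W_k-R_{k-1}' .$$
By (5.3), $|\eta_k'|\le C/|t|$, and $\eta_k'=0$ for $|t|\le r_{4k-2}$. By (5.4)–(5.6), the norm of $G$ on this region is at most
$$C2^m\big(r_{4k-2}^{-1/2}N_k^{-1}+N_{k-1}r_{4k-3}^{1/2}\big)\le C2^m\rho .$$

*(b) The region $r_{4k+1}\le|t|\le r_{4k}$.* Here $U_t=0$ and $U_x=R_k$. So $|G|=|(aR_k)_x|\le C2^mN_k$. The norm on this region is at most $C2^mN_kr_{4k}^{1/2}\le C2^m\rho$.

*(c) The region $|t|\le1/Y=N^{-2}$.* Here
$$U_x=R_m(1+\kappa\zeta(Yt)\cos Nx),\qquad aU_x=R_m(1-\kappa\zeta'(Yt)\cos Nx).$$
Therefore
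$$G=\kappa\zeta'(Yt)\big(N^2W_{m+1}-NR_m\sin Nx\big)-R_m'\big(1-\kappa\zeta'(Yt)\cos Nx\big).$$
By (5.5) and (5.6), $|G|\le C2^mN_m$. The norm on this region is at most $C2^mN_m/N\le C2^m\rho$.

Summing proves (5.9). The formulas above also show that $|U_x|\le C2^m$ everywhere.

**Step 5: the coefficient has small seminorm.** Put
$$b_j(t)=\int_{-\infty}^t\partial_sb(s)\,\mathbf 1_{\{2^{-j-1}<|s|\le2^{-j}\}}\,ds,$$
so that $b=\sum_{1\le2^j\le Y}b_j$. Since $\partial_tb$ is odd in $t$, the function $b_j$ is supported in $[-2^{-j},2^{-j}]$. Since $\|\partial_tb\|_\infty\le C|\sigma'|$, (5.3) shows that $b_j$ is an atom of level $j$ and size $C\Lambda\varphi(2^j)^{-2}$. Also, $b_*$ is a single atom of level $\lfloor\log_2Y\rfloor$ and size $C\kappa$.

Lemma 5.1 gives
$$[b]_\varphi^2\le C\Lambda^2\sum_{1\le 2^j\le Y}\varphi(2^j)^{-2}\le C\Lambda^2(1+\Phi(Y))\le Cm\Lambda\to0$$
and
$$[b_*]_\varphi\le C\kappa\varphi(Y)\le C/\ell\to0 .$$
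If $\varphi\equiv1$, then $\Lambda\le C\ell^{-1}\log\ell$. The same lemma gives $[a]_{p,q}\le CC_p(\ell^{1/q-1}\log\ell+\ell^{-2})$, which tends to $0$ with the stated uniformity.

**Step 6: comparison with the true solution.** Write $x=(x_1,x')$ and set
$$\tilde u(t,x)=\chi\big(t,U(t,x_1),x'\big).$$
Since $U-x_1\to0$ uniformly, $\tilde u\in C_c^\infty((-T,T)\times\Omega)$ for large $Y$. The chain rule gives
$$\partial_t\tilde u-\operatorname{div}(a\nabla\tilde u)=G\,\partial_1\chi+\partial_t\chi-aU_x^2\,\partial_1^2\chi-a\,\Delta_{x'}\chi,$$
with the derivatives of $\chi$ evaluated at $(t,U,x')$.

Write the right side as $f+E$. Then $E=0$ for $|t|\ge r_1$, and $|E|\le C|G|+C4^m$ otherwise. By (5.9) and $r_1\le\rho^2$,
$$\|E\|_{L^2((-T,T)\times\Omega)}\le C4^m\rho .$$

The difference $w=\tilde u-u$ solves the Dirichlet problem with right side $E$ and zero initial value. The coefficient is smooth and real, with $a\ge\frac12$. The classical energy estimate [15], obtained by testing with $\partial_tw$ and justified by Galerkin approximation, therefore applies:
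$$\|\partial_tw\|_{L^2(\Omega)}^2+\frac d{dt}\int_\Omega a|\nabla w|^2\le\|E\|_{L^2(\Omega)}^2+2\|\partial_ta\|_\infty\int_\Omega a|\nabla w|^2 .$$
Gronwall's lemma, (5.8) and (5.2) yield
$$\|\partial_tw\|_{L^2((-T,T)\times\Omega)}\le Ce^{Cm}4^m\rho\to0.\tag{5.10}$$

**Step 7: the time derivative is large.** Choose $c_0>0$ with $\chi=x_1$ on $[-2c_0,2c_0]^{1+d}\subset(-T,T)\times\Omega$. For large $Y$ we have $\tilde u=U$ on $Q=(-1/Y,1/Y)\times[-c_0,c_0]^d$. There $\partial_t\tilde u=\kappa Y\zeta'(Yt)W_{m+1}$, so
$$\|\partial_t\tilde u\|_{L^2(Q)}=(2c_0)^{(d-1)/2}\,\|\zeta'\|_{L^2}\;\kappa\,\|NW_{m+1}\|_{L^2(-c_0,c_0)} .$$
By (5.6), $NW_{m+1}=R_m\sin Nx_1+O(2^m\rho^2)$. By (5.7) and (5.2), for large $Y$,
$$\|\partial_t\tilde u\|_{L^2(Q)}\ge c\,\kappa(1+\delta^2/2)^{m/2}\ge c\,\ell .$$
Together with (5.10), this shows that $\|\partial_tu\|_{L^2}\to\infty$. ∎

### 5.3. End of the proofs of Theorems A and C

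Assume that (1) fails, and fix $0<\epsilon\le\frac14$. Choose disjoint intervals $J_l=(s_l-T_l,s_l+T_l)\subset(\frac14,\frac12)$, $l\ge1$, ordered from left to right and converging to $\frac12$.

Fix real functions $\chi_0\in C_c^\infty(\Omega)$ and $\xi\in C_c^\infty(-1,1)$, with $\chi_0=x_1$ near $0$ and $\xi=1$ near $0$. Put
$$f_l=(\partial_t-\Delta)\big[\xi((t-s_l)/T_l)\,\chi_0(x)\big],$$
and choose $c_l>0$ with $c_l\|f_l\|_{C^l}\le2^{-l}$.

Apply Proposition 5.2, translated to $J_l$, with $\delta=\epsilon2^{-l}$. We obtain a smooth coefficient $a_l$, equal to $1$ outside the middle half of $J_l$, and a solution $u_l$ on $J_l$ with right side $f_l$, such that
$$\|a_l-1\|_\infty\le\epsilon2^{1-l},\qquad [a_l]_\varphi\le\epsilon2^{-l},\qquad c_l\|\partial_tu_l\|_{L^2(J_l\times\Omega)}\ge l .$$
If $\varphi\equiv1$, we also require $[a_l]_{p,q}\le2^{-l}$ whenever $1+1/l\le p\le l+1$ and $q\ge1+1/l$.

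Set
$$a=1+\sum_l(a_l-1),\qquad f=\sum_l\pm c_lf_l .$$
The coefficient $a$ is continuous, takes values in $[\frac12,2]$, and is smooth for $t\ne\frac12$. It satisfies $\|a-1\|_\infty+[a]_\varphi\le2\epsilon$. If $\varphi\equiv1$, it belongs to every $B^{1/p}_{p,q}$ with $1<p<\infty$ and $q>1$. For every choice of signs, $f\in C_c^\infty((0,1)\times\Omega)$.

We choose the signs inductively. By linearity and causality, the solution $u$ of (1.3) equals $v_l\pm c_lu_l$ on $J_l$, where $v_l$ depends only on the first $l-1$ signs. By the triangle inequality, one choice of the $l$-th sign gives
$$\|\partial_tu\|_{L^2(J_l\times\Omega)}\ge c_l\|\partial_tu_l\|_{L^2(J_l\times\Omega)}\ge l .$$
Later choices do not affect $u$ on $J_l$. Hence $\partial_tu\notin L^2((0,1)\times\Omega)$.

This proves the implication (3)⇒(1) and the last assertion of Theorem A, as well as Theorem C(b). ∎

## References

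1. M. Achache, E. M. Ouhabaz, *Lions' maximal regularity problem with $H^{1/2}$-regularity in time*, J. Differential Equations 266 (2019); arXiv:1709.04216.
2. W. Arendt, D. Dier, S. Fackler, *J. L. Lions' problem on maximal regularity*, Arch. Math. 109 (2017); arXiv:1612.03676. Numbering follows the arXiv version.
3. P. Auscher, M. Egert, *On non-autonomous maximal regularity for elliptic operators in divergence form*, Arch. Math. 107 (2016); arXiv:1602.08306.
4. S. Bechtel, C. Mooney, M. Veraar, *Counterexamples to maximal regularity for operators in divergence form*, Arch. Math. 123 (2024); arXiv:2401.05550.
5. D. Dier, *Non-autonomous maximal regularity for forms of bounded variation*, J. Math. Anal. Appl. 425 (2015); arXiv:1406.2884.
6. D. Dier, R. Zacher, *Non-autonomous maximal regularity in Hilbert spaces*, J. Evol. Equ. 17 (2017); arXiv:1601.05213.
7. H. Dong, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators*, Comm. Partial Differential Equations 42 (2017).
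8. S. Fackler, *J.-L. Lions' problem concerning maximal regularity of equations governed by non-autonomous forms*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 699–709.
9. S. Fackler, *Nonautonomous maximal $L^p$-regularity under fractional Sobolev regularity in time*, Anal. PDE 11 (2018); arXiv:1611.09064.
10. B. Haak, E. M. Ouhabaz, *Maximal regularity for non-autonomous evolution equations*, Math. Ann. 363 (2015); arXiv:1402.1136.
11. Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed., Cambridge University Press, 2004.
12. S. Kaplan, *Abstract boundary value problems for linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 20 (1966).
13. T. Kato, *Fractional powers of dissipative operators, II*, J. Math. Soc. Japan 14 (1962).
14. T. Kato, *Linear evolution equations of "hyperbolic" type*, J. Fac. Sci. Univ. Tokyo 17 (1970).
15. J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.
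16. V. Los, V. Mikhailets, A. Murach, *Matrix parabolic problems in Sobolev spaces of generalized smoothness*, arXiv preprint, May 2026.
17. L. Niebel, *Lions' maximal regularity problem for divergence-form differential operators: failure at the ½-Hölder endpoint*, arXiv:2608.11194 (2026).
18. E. M. Ouhabaz, C. Spina, *Maximal regularity for non-autonomous Schrödinger type equations*, J. Differential Equations 248 (2010).
19. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995, §4.3.
20. J. Simon, *Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval*, Ann. Mat. Pura Appl. 157 (1990).
21. S. Trostorff, M. Waurick, *Maximal regularity for non-autonomous evolutionary equations*, Integral Equations Operator Theory 93 (2021); arXiv:2006.16696.
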